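\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\title{Rastall = GR, unless the matter has no entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}

The Rastall equations are known to be the Einstein ones with a redefined source. It is still disputed whether the whole theory is General Relativity once the non-conserved tensor is declared physical and given its usual constitutive relations. I answer this question for ideal media, including solids and mixtures, at the non-linear level and with no symmetry assumed. The theory is General Relativity with an ordinary matter action if and only if a certain three-form vanishes, and the same condition decides whether the medium has an entropy. I also find the general solution of this condition. Every single ideal fluid satisfies it, while generic solids and mixtures do not. Finally, I derive the exact sound speeds on an arbitrary background. For a generic anisotropic solid with a longitudinal sound branch, some of them are complex, and the linearised Cauchy problem is ill-posed, at every sufficiently small non-zero value of the Rastall parameter.

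\end{abstract}

\section{Introduction}

A modification of gravity is not fully defined until we say what the matter does in it. This is especially so for the models which give up the conservation of energy and momentum, because that law is a part of the equations of motion of matter and the basis of its thermodynamics.

The best known model of this kind is due to Rastall \cite{Rastall}. Its equation $G_{\mu\nu}+lRg_{\mu\nu}=T_{\mu\nu}$, with a constant $l\neq 0,\frac14$, is the same as
\begin{equation}
\label{Ein}
G_{\mu\nu}=\tilde T_{\mu\nu}\equiv T_{\mu\nu}+\alpha\, T g_{\mu\nu}, \qquad \alpha=\frac{l}{1-4l}.
\end{equation}
Therefore its gravitational part is that of general relativity (GR), as was stressed by Lindblom and Hiscock \cite{LH} and by Visser \cite{Visser}. Answering an objection \cite{Darabi}, Golovnev \cite{Golovnev} argued that any difference must be looked for in the matter, and that putting the Rastall quantities into textbook formulae can be inconsistent. He showed it for one ideal fluid in linear cosmological perturbation theory, where the squared sound speed is $\partial\tilde p/\partial\tilde\rho$ and not $\partial p/\partial\rho$. For more complicated matter, he expected either interacting fields of the standard GR or an over-determined system.

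The question about matter has remained open. Nogales, Burgoa Rosso and Alvarenga \cite{Nogales} point out that an equivalence of complete models needs a matter action for $\tilde T_{\mu\nu}$, together with a map of solutions and currents. Among isentropic fluids with a fixed particle current, they find such an action only for radiation plus vacuum energy. Other attempts at an action are restricted, too. The $f(R,T)$ approach works for special matter \cite{FPR}, the action of Ref.~\cite{Paiva} has a background vector subject to extra conditions, and the covariant version of Golovnev's action makes the scalar curvature constant \cite{Kluson}. It is also known that the usual entropy of a fluid is not conserved in Rastall theory \cite{LH,Cruz}. However, this might only mean that the entropy needs a redefinition, just as the energy does.

In this paper I give a necessary and sufficient condition for the complete equivalence, for a wide class of ideal media. When it holds, a redefinition of entropy turns the theory into GR with an explicit ordinary action. When it fails, we meet a third possibility beside the two of Ref.~\cite{Golovnev}. The number of equations is right, but the medium has no entropy, and in the case of a generic anisotropic solid the equations are not hyperbolic.

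\section{Modified thermodynamics of matter}

I use the signature $(+,-,-,-)$ and the standard description of media by comoving labels \cite{CQ,AC}. There are $N\geq3$ scalars $\phi^I=(X^a,\psi^j)$ and a scalar $s$, the would-be entropy per particle. The three fields $X^a$ label the flow lines of the component which carries the heat. The matrix
$$C^{ab}=-g^{\mu\nu}\partial_\mu X^a\partial_\nu X^b$$
is positive definite, and the four-velocity is defined by $u^\mu\partial_\mu X^a=0$. With $n=\sqrt{\det C}$, the current $nu^\mu$ is conserved identically. The fields $\psi^j$ describe the other components, if any: three for each additional fluid or solid, and one for each superfluid. The case of $N=3$ is a single fluid or elastic solid.

The Lorentz invariants
$$q=\left(C^{ab},\ u^\mu\partial_\mu\psi^j,\ \partial^\mu X^a\partial_\mu\psi^j\right)$$
and $s$ are coordinates on the space of states. The equation of state is an arbitrary smooth function $L(q,s)$, equal to $-\rho$ for $N=3$. It defines
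\begin{equation}
\label{T}
\Pi^\mu_I=\frac{\partial L}{\partial(\partial_\mu\phi^I)},\qquad T^\mu{}_\nu=\Pi^\mu_I\,\partial_\nu\phi^I-L\,\delta^\mu_\nu,\qquad \Theta=-\frac{\partial L}{\partial s}>0,
\end{equation}
where $\Theta/n$ is the temperature. As always for scalars, this $T_{\mu\nu}$ is also the one obtained by varying the metric. The chain rule gives the identity
$$\nabla_\mu T^\mu{}_\nu=(\nabla_\mu\Pi^\mu_I)\,\partial_\nu\phi^I+\Theta\,\partial_\nu s.$$

Now let this tensor be the Rastall source. The matter equations are
\begin{equation}
\label{matter}
\nabla_\mu\Pi^\mu_j=0,\qquad (\nabla_\mu\Pi^\mu_a)\,\partial_\nu X^a+\Theta\,\partial_\nu s+\alpha\,\partial_\nu T=0.
\end{equation}
For $N=3$ no choice has been made here, since these are just the four equations $\nabla_\mu\tilde T^\mu{}_\nu=0$ for four fields. For a mixture, Eq.~(\ref{Ein}) does not say which component takes the non-conservation. I let the additional components keep their usual equations, which is a common choice in Rastall cosmology \cite{Batista}. In all cases there are $N+1$ equations for $N+1$ fields.

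Denote $u^\mu\partial_\mu$ by a dot. The projection of Eq.~(\ref{matter}) on $u^\nu$ is
\begin{equation}
\label{energy}
\Theta\dot s+\alpha\dot T=0.
\end{equation}
In other words, the state of a matter element moves in the kernel of the one-form
\begin{equation}
\label{omega}
\omega=\Theta\,ds+\alpha\,dT=\Delta\,ds+\alpha\,d_qT,\qquad \Delta=\Theta+\alpha\frac{\partial T}{\partial s},
\end{equation}
where $d_q$ is the differential at fixed $s$. I assume that $\Delta\neq0$, so that Eq.~(\ref{energy}) determines $\dot s$. At any given state, it is true for small $l$. All statements below are local in the space of states.

Since $\omega\wedge d\omega=\alpha\,dT\wedge d\Theta\wedge ds$, the Frobenius theorem says that we can write
\begin{equation}
\label{new}
\omega=\tilde\Theta\,d\tilde s
\end{equation}
if and only if this three-form vanishes, that is
\begin{equation}
\label{cond}
d_q\Theta\wedge d_qT=0.
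\end{equation}
In this case $\tilde\Theta\,\partial\tilde s/\partial s=\Delta\neq0$, and $\tilde s$ can be used instead of $s$. Note that the condition (\ref{cond}) does not depend on the value of $l$.

By an entropy I mean any function $\sigma(q,s)$, with $\partial\sigma/\partial s\neq0$, such that $\nabla_\mu(\sigma nu^\mu)=n\dot\sigma\geq0$ for all values of the fields and their derivatives which satisfy Eqs.~(\ref{matter}) at a point. This is the usual meaning of the second law in continuum mechanics \cite{CN}. For mixtures, the next statement needs one more assumption, used nowhere else. In the local rest frame, the $N$ equations other than (\ref{energy}) must be solvable for some of the purely spatial derivatives $\partial_a\partial_b\phi^I$ and $\partial_as$. It means that internal gradients can exert any force on each component, and so it excludes dust.

{\it A Rastall medium has an entropy if and only if the condition (\ref{cond}) holds.}

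The argument is of Carath\'eodory's type \cite{Cara}. If the condition holds, then $\dot{\tilde s}=0$, and we take $\sigma=\tilde s$. For the converse, it is enough to show that $d\sigma$ vanishes on the kernel of $\omega$. Then $d\sigma=f\omega$ with $f\neq0$, and $0=\omega\wedge d(f\omega)=f\,\omega\wedge d\omega$.

For a mixture, go to a locally inertial rest frame. The derivatives $\partial_0\partial_\mu\phi^I$ and $\partial_0s$ can be chosen to give any rates $(\dot q,\dot s)$ in the kernel of $\omega$. The other equations are then satisfied by adjusting the purely spatial derivatives, which does not change these rates. A linear function which is non-negative on a whole vector space is zero, as required.

For $N=3$ we can use exact solutions of the full gravitational equations,
\begin{equation}
\label{Bianchi}
g_{\mu\nu}dx^\mu dx^\nu=dt^2-\gamma_{ab}(t)\,dx^adx^b,\qquad X^a=x^a,\qquad s=s(t),
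\end{equation}
for which $C=\gamma^{-1}$. The spatial part of Eq.~(\ref{Ein}) and Eq.~(\ref{energy}) are regular ordinary differential equations. The momentum constraints are trivial. The only restriction on the initial data is the Hamiltonian constraint
\begin{equation}
\label{Ham}
(\tr\kappa)^2-\tr(\kappa^2)=2\tilde\rho,\qquad \kappa=\tfrac12\gamma^{-1}\dot\gamma,
\end{equation}
which is preserved due to the Bianchi identity. Its left hand side is a quadratic form of signature $(1,5)$. Hence, at every state, the allowed $\dot\gamma$ span all symmetric matrices, and $-\dot\gamma$ is allowed together with $\dot\gamma$. By Eq.~(\ref{energy}), $\dot\sigma$ is a linear function of $\dot\gamma$. Being non-negative on such a set, it vanishes identically, and the proof is complete. Note that an extra entropy flux $\sigma_a(q,s)\,\partial^\mu X^a$ would not help, since it has no divergence on these solutions.

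It is easy to see what goes wrong physically. Take a matter element around a small closed loop of deformations, with $ds=-\frac{\alpha}{\Delta}d_qT$ along the way. To leading order in the area of the loop, the Stokes theorem gives
$$\oint ds=\frac{\alpha}{\Delta^2}\int d_q\Theta\wedge d_qT,$$
and the sign is reversed with the direction of the loop. For a solid, $\partial\tilde\rho/\partial s=\Delta$. Therefore, in one of the two directions, a thermally isolated body returns to its initial shape having converted a part of its internal energy into work. Such cycles are known in odd elasticity \cite{odd}, where they are powered by active elements.

Let us look at some examples. For a single ideal fluid, $L=-\rho(n,s)$ and $p=n\,\partial\rho/\partial n-\rho$. Both $\Theta$ and $T$ depend on $q$ only through $n$, so the condition (\ref{cond}) holds for every equation of state. I will use the notation
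$$c_0^2=\left(\frac{\partial p}{\partial\rho}\right)_s,\qquad \Gamma=\left(\frac{\partial p}{\partial\rho}\right)_n=\frac{n}{\Theta}\frac{\partial\Theta}{\partial n}-1.$$
If we add a second fluid, $L=-\rho(n,s)-\rho_2(n_2)$, then even with no interaction in $L$ we get
$$d_q\Theta\wedge d_qT=(1+\Gamma)\left(1-3\frac{dp_2}{d\rho_2}\right)\frac{\Theta}{n}\,dn\wedge d\rho_2.$$
It vanishes only if $\Gamma=-1$, as for vacuum energy, or if the second fluid has the sound speed of radiation. For a general solid or mixture, $d_q\Theta$ consists of the mixed derivatives $\partial^2L/\partial q\,\partial s$, which do not enter $d_qT$ at all. The two forms are therefore generically not parallel.

\section{The sound speeds, real and complex}

The sound speeds on an arbitrary background are given by the characteristics. Eqs.~(\ref{matter}) contain no second derivatives of the metric, and Eq.~(\ref{Ein}) contains neither $\partial\partial\phi$ nor $\partial s$. Hence the matter characteristics decouple from the gravitational ones.

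Let $\partial_\mu\partial_\nu\phi^I$ and $\partial_\mu s$ jump by $\xi_\mu\xi_\nu f^I$ and $\xi_\mu f_s$ across a front with $u^\mu\xi_\mu\neq0$, and write $\phi^I_\mu=\partial_\mu\phi^I$. Eq.~(\ref{energy}) gives
$$f_s=-\frac{\alpha}{\Delta}\,\frac{\partial T}{\partial\phi^J_\nu}\,\xi_\nu f^J.$$
The whole vector $\Theta\,\partial_\nu s+\alpha\,\partial_\nu T$ is then continuous, and by Eqs.~(\ref{matter}) so are all the $\nabla_\mu\Pi^\mu_I$. Since $\partial\Pi^\mu_I/\partial s=-\partial\Theta/\partial\phi^I_\mu$, we obtain
\begin{equation}
\label{char}
\left(\frac{\partial^2L}{\partial\phi^I_\mu\,\partial\phi^J_\nu}+\frac{\alpha}{\Delta}\,\frac{\partial\Theta}{\partial\phi^I_\mu}\,\frac{\partial T}{\partial\phi^J_\nu}\right)\xi_\mu\xi_\nu\,f^J=0.
\end{equation}
For any number of components, the textbook matrix gets a correction of rank at most one, made of the same two gradients as the condition (\ref{cond}).

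In the rest of this Section, and in the next one, $N=3$. At a given point we go to the rest frame and change the labels linearly so that $\partial_bX^a=\delta^a_b$. The material constants at this state are $\Theta$ and
$$H_{ab}=2\frac{\partial\rho}{\partial C^{ab}},\qquad K_{abcd}=4\frac{\partial^2\rho}{\partial C^{ab}\partial C^{cd}},\qquad A_{ab}=2\frac{\partial\Theta}{\partial C^{ab}}.$$
They are independent Taylor coefficients of $\rho(C,s)$. The matrix $H_{ab}=\rho\,\delta_{ab}+T_{ab}$ is the inertia of the medium, and I take it to be positive definite. From $T=4\rho-2C^{ab}\,\partial\rho/\partial C^{ab}$ we find
\begin{equation}
\label{B}
B_{ab}\equiv2\frac{\partial T}{\partial C^{ab}}=2H_{ab}-K_{abcc},\qquad \epsilon\equiv\frac{\alpha}{\Delta}=\frac{l}{\Theta-l\,\tr A}.
\end{equation}
Put $\xi_\mu=(-v,\xi)$ with a unit spatial vector $\xi$. Adding $\xi_\mu f^a$ to $\partial_\mu X^a$ changes $C^{ab}$ by $\xi_af^b+\xi_bf^a+(1-v^2)f^af^b$. Therefore Eq.~(\ref{char}) reads
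\begin{equation}
\label{Q}
v^2Hf=Q(\xi)f,\qquad Q(\xi)=H+K(\xi)-\epsilon\,(A\xi)\otimes(B\xi),
\end{equation}
where $K(\xi)_{ac}=K_{abcd}\,\xi_b\xi_d$.

For a fluid, the matrices $H$, $A$ and $B$ are the unit one times $\rho+p$, $(1+\Gamma)\Theta$ and $(1-3c_0^2)(\rho+p)$ respectively, while $H+K(\xi)=(\rho+p)\,c_0^2\,\xi\otimes\xi$. The exact sound speed is then
\begin{equation}
\label{fluid}
c_s^2=c_0^2-\frac{l\,(1+\Gamma)(1-3c_0^2)}{1-3l\,(1+\Gamma)}.
\end{equation}
If $p=p(\rho)$, then $\Gamma=c_0^2$, and this is Golovnev's $\partial\tilde p/\partial\tilde\rho$ \cite{Golovnev}.

His conclusion extends to solids with a definite matrix $A$. The textbook speeds can be correct in all directions only if the correction to $\tr(H^{-1}Q)$ vanishes for all $\xi$, which means $BH^{-1}A+AH^{-1}B=0$. The matrix $H^{-1}A$ has a basis of eigenvectors $e_i$, with eigenvalues $a_i$ of one sign, and we get $(a_i+a_j)\,e_i\cdot Be_j=0$. So the textbook speeds are all correct if and only if $B=0$, that is if the trace $T$ does not respond to strain.

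However, solids have a more serious problem. The condition (\ref{cond}) says precisely that $A$ and $B$ are linearly dependent. If they are, then $Q$ is symmetric and all $v^2$ are real. I will now show that otherwise they are generically not real.

Let me say that a solid has a longitudinal branch if $M(\xi)=H^{-1}Q(\xi)$ has a simple real eigenvalue, continuous on the whole unit sphere, such that the invariant plane $E(\xi)$ of the other two eigenvalues never contains $\xi$. An isotropic state with different longitudinal and transverse speeds has this property, with $E(\xi)=\xi^\perp$. Since the sphere is compact, the property is preserved by small changes of the material constants and of $l$. In particular, it holds for an open set of solids which have $0<v^2<1$ in GR.

{\it Fix $\Theta$, $H$, and any linearly independent $A$ and $B$. Let $\mathcal K$ be the fifteen-dimensional affine space of the tensors $K$ which obey the first of Eqs.~(\ref{B}). For every $K\in\mathcal K$ outside a subset of dimension at most fourteen, the following is true at all but finitely many values of $l$: if the solid has a longitudinal branch, then two of the squared speeds are not real in an open set of directions.}

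Consequently, if such a solid has a longitudinal branch in GR, it has complex speeds at every sufficiently small $l\neq0$.

The proof has two steps. Call a pair $(K,\epsilon)$, with $\epsilon\neq0$, exceptional if in some direction $M(\xi)$ has a real eigenspace of dimension at least two. It means that
\begin{equation}
\label{exc}
Q(\xi)=\mu H+f\otimes f'
\end{equation}
for a real number $\mu$ and real vectors $f$ and $f'$. The first step is to show that such pairs are rare.

Fix $\epsilon\neq0$ and $\xi$. The map $K\mapsto K(\xi)$ takes $\mathcal K$ onto all symmetric matrices. Indeed, let $\xi$ be along the third axis and prescribe the six components $K_{a3b3}$. The six traces $K_{abcc}$ can still be given any values by choosing $K_{1133}$, $K_{1111}$, $K_{2222}$, $K_{1112}$, $K_{1113}$ and $K_{1123}$. Thus the symmetric part of $Q(\xi)$ is arbitrary, and each value of it comes from a nine-dimensional family in $\mathcal K$. The antisymmetric part is the same for all $K\in\mathcal K$, and Eq.~(\ref{exc}) requires
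$$f\times f'=-\epsilon\,A\xi\times B\xi.$$
If the right hand side is not zero, then $f$ and $f'$ lie in the plane orthogonal to it. The matrices of rank one in a plane form a three-dimensional cone, and the equation fixes the scale. Counting $\mu$, the matrices (\ref{exc}) form a set of dimension at most three. If the right hand side is zero, then $f\otimes f'$ is symmetric, and this dimension is at most four.

The second case occurs on an algebraic set of directions of dimension at most one. Otherwise $A\xi\times B\xi$ would vanish identically, and the quadratic forms $\xi\cdot A\xi$ and $\xi\cdot B\xi$ would have parallel gradients. By Euler's identity, the ratio of the gradients is the ratio of the forms. The latter ratio would then have zero gradient, contrary to the independence of $A$ and $B$.

All in all, the pairs $(K,\xi)$ which obey Eq.~(\ref{exc}) form a set of dimension at most
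$$\max\,(2+3+9,\ 1+4+9)=14.$$
All the sets here are semi-algebraic. For such sets, projections do not raise the dimension, the dimensions of the base and of the fibres add up, and a set of dimension zero is finite \cite{BCR}. Hence the exceptional $K$ have dimension at most fourteen for each $\epsilon$, and the exceptional pairs $(K,\epsilon)$ have dimension at most fifteen. It follows that the tensors $K$ which are exceptional for infinitely many $\epsilon$ form a set of dimension at most fourteen. By Eq.~(\ref{B}), different $l$ give different $\epsilon$. So every other $K$ is exceptional at finitely many values of $l$ only.

For the second step, take a non-exceptional pair with a longitudinal branch. The projection along $\xi$ identifies $E(\xi)$ with the tangent plane of the sphere. The restriction of $M$ to $E$ then becomes a continuous field of linear operators on the tangent planes. Its symmetric traceless part must vanish somewhere. If it did not, the eigendirection of its positive eigenvalue would be a continuous field of lines, and the sphere has no such field. At a point where that part vanishes, the operator has the form
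$$\begin{pmatrix} r & -r'\\ r' & r\end{pmatrix}$$
in an orthonormal basis. Here $r'\neq0$, because the pair is not exceptional. Thus $v^2=r\pm ir'$ is not real in this direction, nor, by continuity, in the nearby ones. This completes the proof.

Two remarks should be made. First, the topological idea is an old one. It is used for finding the acoustic axes of crystals \cite{AL}. Complex speeds due to a non-symmetric correction of rank one are known as flutter in non-associative plasticity \cite{flutter}, and An \cite{An} showed by a topological method that flutter is generic there. What is new here is that the Rastall equation forces such a correction upon a perfectly elastic solid, exactly when the entropy does not exist.

Second, the result is not restricted to crystals of low symmetry. A finite point group puts no conditions on the Taylor coefficients of $\rho$ at a strained state which is preserved only by $\pm1$, and there are such states with arbitrarily small strain. On the other hand, an exactly isotropic material keeps some reflection symmetries under any strain. The entropy criterion applies to it, but I make no claim about its speeds being complex.

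\section{An ill-posed Cauchy problem}

Complex characteristics normally mean ill-posedness \cite{Lax}. In gravity, however, one must check that the growing modes satisfy the constraints and are not a pure gauge.

Take a state and a direction $\xi$ with a non-real $v^2$. Let the background be a solution (\ref{Bianchi}) which passes through this state at $t=0$, with $\gamma_{ab}(0)=\delta_{ab}$ and an invertible $\dot\gamma(0)$. The constraint (\ref{Ham}) always allows for this choice. Consider perturbations $h_{\mu\nu}=\delta g_{\mu\nu}$, $\pi^a=\delta X^a$ and $\delta s$ proportional to $\exp(ik\xi_ax^a)$. Under a gauge transformation, $(\delta C,\delta s)$ changes by a multiple of $(\dot C,\dot s)$. Therefore the quantities
$$\eta=\Theta\,\delta s+\alpha\,\delta T,\qquad \Sigma=\delta C-\frac{\tr(\dot C\,\delta C)}{\tr(\dot C^2)}\,\dot C$$
are gauge invariant.

{\it There are positive constants $b$, $c$ and $t_0$ such that, for every large $k$, the full linearised Rastall equations have a solution whose initial amplitudes are bounded uniformly in $k$, and for which}
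\begin{equation}
\label{growth}
|\Sigma|+k^{-1}|\dot\Sigma|+|\eta|\geq c\,e^{3bkt},\qquad 0\leq t\leq t_0.
\end{equation}
Any finite number of derivatives of the initial data grows only as a power of $k$, so the linearised problem is ill-posed in the sense of Hadamard.

To prove it, I use the gauge $Z_\mu\equiv\nabla^\nu h_{\mu\nu}-\frac12\nabla_\mu h^\nu_\nu=0$. The reduced system consists of the wave equations for $h_{\mu\nu}$ and the linearised Eqs.~(\ref{matter}). As in GR, the Bianchi identity then gives a homogeneous wave equation for $Z_\mu$. If $Z_\mu=0$ and the four constraints hold at $t=0$, then $\dot Z_\mu=0$ there too. In this case $Z_\mu$ stays zero, and we have a solution of the full equations.

Since $\Delta\neq0$, we can use $\eta$ instead of $\delta s$. Put $Y=(k\pi,\dot\pi,\eta,kh,\dot h)$. The reduced equations have the form
\begin{align*}
&\dot\eta=\dot\Theta\,\delta s-\dot s\,\delta\Theta=O(|Y|),\\
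&H\ddot\pi+k^2Q\pi+ik\left(\xi-\Delta^{-1}A\xi\right)\eta=O(|Y|),\\
&\ddot h_{\mu\nu}+k^2h_{\mu\nu}=O(|Y|).
\end{align*}
The coefficients on the left depend smoothly on time and are shown at $t=0$. The estimates on the right are uniform in $k\geq1$. Thus
$$\dot Y=\left(k\,\mathcal M(t)+O(1)\right)Y,$$
where $\mathcal M$ does not mix the matter and the metric variables. The eigenvalues of $\mathcal M(0)$ are $0$ and $\pm iv$ in the matter block, and $\pm i$ in the metric block. Some of the former have positive real parts.

Write $Y=Y_++Y_-$, where $Y_+$ belongs to the spectral subspace of all eigenvalues of $\mathcal M(0)$ with positive real parts, and $Y_-$ to the complementary one. A rescaled Jordan basis gives a Hermitian product in which the two subspaces are orthogonal and, for some $b>0$,
$$\mathrm{Re}\,\langle Y_+,\mathcal M(0)Y_+\rangle\geq4b\,|Y_+|^2,\qquad \mathrm{Re}\,\langle Y_-,\mathcal M(0)Y_-\rangle\leq b\,|Y_-|^2.$$
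For a small $t_0$, all $t\in[0,t_0]$ and all large $k$, the full matrix of the system differs from $k\mathcal M(0)$ by at most $bk/2$ in norm. In the cone $|Y_-|\leq|Y_+|$ we then have $\frac{d}{dt}|Y_+|\geq3bk|Y_+|$, and on its boundary $\frac{d}{dt}|Y_-|\leq2bk|Y_+|$. Therefore a solution which starts in the cone stays in it, and
$$|Y_+(t)|\geq e^{3bkt}\,|Y_+(0)|.$$

Next, we need initial data in the cone which satisfy the constraints. For the matter variables $(k\pi,\dot\pi,\eta)$, take a fixed unit vector in the growing subspace. For the metric, put $h_{0\mu}=0$ and
$$\delta\gamma_{ab}=\chi\,(\delta_{ab}-\xi_a\xi_b),\qquad \delta\left(\kappa_{ab}-\gamma_{ab}\,\tr\kappa\right)=\xi_a\beta_b+\xi_b\beta_a,$$
where $\kappa_{ab}$ is the extrinsic curvature. The linearised constraints become
$$2k^2\chi+O(|\chi|+|\beta|)=O(1),\qquad ik\left(\beta+(\xi\cdot\beta)\,\xi\right)+O(k|\chi|)=O(1),$$
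with the right hand sides given by the matter data. This is a linear system for $k^2\chi$ and $k\beta$ whose matrix tends to an invertible one as $k\to\infty$. It has a solution with $\chi=O(k^{-2})$ and $\beta=O(k^{-1})$. The condition $Z_\mu=0$ then fixes $\dot h_{0\mu}=O(k^{-1})$. Thus $|Y_+(0)|=1$ and $Y_-(0)=O(k^{-1})$, and the data are in the cone.

Finally,
$$\delta C=ik\left(C\xi\otimes\pi+\pi\otimes C\xi\right)+O(|h|).$$
For $\pi\neq0$ the matrix in brackets is non-zero and has rank at most two, while $\dot C$ is invertible if $t_0$ is small. Hence the projection in the definition of $\Sigma$ is injective on these matrices. Applying it to $\Sigma$ and to $\dot\Sigma$, we get
$$|k\pi|+|\dot\pi|\leq\mathrm{const}\cdot\left(|\Sigma|+k^{-1}|\dot\Sigma|+k^{-1}|Y|\right).$$
Since $Y_+$ depends only on $(k\pi,\dot\pi,\eta)$, and $|Y|\leq2|Y_+|$ in the cone, the estimate (\ref{growth}) follows for large $k$.

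\section{On an action principle for Rastall matter}

Let us return to an arbitrary $N$. I will say that a Rastall medium is an ordinary GR medium if there are an invertible change of variable $s\to\tilde s(q,s)$ and an equation of state $\tilde L(q,\tilde s)$ with the following property. The formulae (\ref{T}), applied to $\tilde L$, give the conserved tensor $\tilde T_{\mu\nu}$ and the same currents $\tilde\Pi^\mu_j=\Pi^\mu_j$ of the additional components. The metric, the flow lines and the particle numbers are not changed.

{\it A Rastall medium is an ordinary GR medium if and only if the condition (\ref{cond}) holds. In this case $\tilde s$ is given by Eq.~(\ref{new}), and $\tilde L=L-\alpha T$.}

Both directions follow from the identity
\begin{equation}
\label{dL}
d\,(L-\alpha T)=d_qL-\omega.
\end{equation}
Suppose that $\omega=\tilde\Theta\,d\tilde s$, and regard $\tilde L=L-\alpha T$ as a function of $q$ and $\tilde s$. The identity says that the $q$-derivatives of $\tilde L$ at fixed $\tilde s$ are equal to those of $L$ at fixed $s$. Hence $\tilde\Pi^\mu_I=\Pi^\mu_I$ for all $I$, and the tensor (\ref{T}) changes by $\alpha T\delta^\mu_\nu$, as it should.

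Conversely, suppose that some $\tilde L$ and $\tilde s$ exist. Comparing the two expressions for $\tilde T^\mu{}_\nu$, we get
$$\left(\tilde\Pi^\mu_a-\Pi^\mu_a\right)\partial_\nu X^a=\left(\tilde L-L+\alpha T\right)\delta^\mu_\nu.$$
The left hand side has rank at most three, so both sides vanish. Thus $\tilde L=L-\alpha T$ and $\tilde\Pi^\mu_I=\Pi^\mu_I$, which gives $d\tilde L=d_qL+\frac{\partial\tilde L}{\partial\tilde s}\,d\tilde s$. By Eq.~(\ref{dL}), $\omega$ is proportional to $d\tilde s$, and the condition (\ref{cond}) follows.

In this case, the whole Rastall system (\ref{Ein}), (\ref{matter}) comes from an action of the standard form \cite{Brown},
\begin{equation}
\label{action}
S=\int d^4x\,\sqrt{-g}\left(-\frac12R+\tilde L(q,\tilde s)+\tau\,nu^\mu\partial_\mu\tilde s\right).
\end{equation}
The density $\sqrt{-g}\,nu^\mu$ is dual to $dX^1\wedge dX^2\wedge dX^3$ and does not contain the metric. So the variation of the metric gives Eq.~(\ref{Ein}), and that of $\psi^j$ gives $\nabla_\mu\Pi^\mu_j=0$. The variation of $\tau$ gives $\dot{\tilde s}=0$, which is Eq.~(\ref{energy}). The variation of $\tilde s$ only determines the multiplier, $n\dot\tau=-\tilde\Theta$. The equations for $X^a$ follow from the others by diffeomorphism invariance.

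In particular, every single Rastall fluid is a GR fluid with the same particle current, whatever the function $\rho(n,s)$ is. For example, take the ideal gas $\rho=mn+s\,n^{1+\Gamma}$ with a constant $\Gamma$, where $s$ stands for a function of the usual entropy. It turns into $\tilde\rho=\tilde mn+\tilde s\,n^{1+\tilde\Gamma}$ with
$$\tilde\Gamma=\frac{\Gamma-l\,(1+\Gamma)}{1-3l\,(1+\Gamma)},\qquad \tilde m=\frac{\Gamma\,m}{\Gamma-l\,(1+\Gamma)},$$
provided that the denominators are not zero. This can be checked from $\tilde\rho=\rho+\alpha T$ and $\tilde\rho+\tilde p=\rho+p$. There is no conflict with the negative result of Ref.~\cite{Nogales}. Keeping the matter variables fixed, as is done there, corresponds to demanding $\tilde s=s$. Then $d_qT=0$, which for a fluid is their equation $3n\,\partial_n^2\rho=\partial_n\rho$. That obstruction disappears when the fluid has an entropy variable which we may redefine.

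The condition (\ref{cond}) is an over-determined non-linear system for $L$, but it can be solved in general. Under the scaling $\partial\phi\to\Omega\,\partial\phi$, the variable $x=n^{4/3}$ is multiplied by $\Omega^4$. Choose the other coordinates in $q$ to be scale invariant, and call them $z$. By Eq.~(\ref{T}),
$$T=4\,(xL_x-L),$$
with subscripts now denoting derivatives. Assume that $T$ does respond to this scaling, that is $L_{xx}\neq0$. We can then take $y=L_x$ as a variable, and the Legendre transform $W(y,z,s)=xy-L$ obeys
$$W=\tfrac14T,\qquad W_y=x>0,\qquad W_s=\Theta.$$
The condition (\ref{cond}) now says that $W_s$ is a function of $W$ and $s$ only. This is an ordinary differential equation in $s$. Its solutions are
$$W=\Phi\left(w(y,z),s\right),$$
where $w$ is the value of $W$ at the entropy $s_0$ of the given state, and $\Phi$ is the flow.

The result has a simple covariant meaning. At the given state, $w_y>0$, $w_{yy}\neq0$ and $\Phi_w=1$. A small non-linear reparametrisation of $w$ keeps $w_y>0$, $w_{yy}\neq0$ and $\Phi_w>0$, and makes $\Phi_{ww}\neq0$. We can therefore introduce two more Legendre transforms,
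$$\Phi(w,s)=\mathop{\rm ext}_\lambda\left(\lambda w+U(\lambda,s)\right),\qquad L_0(x,z)=\mathop{\rm ext}_y\left(xy-w(y,z)\right).$$
Then $L$ is the extremal value of $xy-\lambda w-U$ in $y$ and $\lambda$. Eliminating $y$ first, we find
\begin{equation}
\label{normal}
L=\mathop{\rm ext}_\lambda\left(\lambda\,L_0\!\left(\frac{x}{\lambda},z\right)-U(\lambda,s)\right).
\end{equation}
Conversely, every Lagrangian (\ref{normal}) has $\Theta=U_s$ and $T=4(U-\lambda U_\lambda)$. Both are functions of $\lambda$ and $s$ only, so the condition (\ref{cond}) holds.

Thus, {\it among the media with $L_{xx}\neq0$, the Rastall ones which are ordinary GR media are exactly those of the form (\ref{normal}).} The first term there is the Lagrangian of an arbitrary medium with no entropy dependence, placed in the metric $\sqrt\lambda\,g_{\mu\nu}$. In other words, heat may act on such matter only through one common change of the length scale of all its components.

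One might hope to rescue the other media by letting the non-conservation create particles, too. So let $L$ depend on several internal variables $s^r$, such as the entropy and the numbers of particles per comoving cell. With $\Theta_r=-\partial L/\partial s^r$, we have $\omega=\Theta_r\,ds^r+\alpha\,dT$. Suppose that some new variables $\tilde s^r$ turn this into an ordinary GR medium. By the argument after Eq.~(\ref{dL}), $\omega$ vanishes on their level surfaces $s^r=s^r(q)$. Since $\partial\Theta_r/\partial s^{r'}$ is symmetric, on such a surface
$$0=d\omega=d_q\Theta_r\wedge ds^r.$$
If the forms $d_q\Theta_r$ are linearly independent, Cartan's lemma makes every $ds^r$ a linear combination of them. Then $\omega=0$ implies the same for $d_qT$. Therefore no law of particle creation gives an ordinary GR medium when $d_qT$ and all the $d_q\Theta_r$ are linearly independent. For an anisotropic solid, with its six components of strain, this is the generic case for up to five internal variables.

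\section{Conclusions}

The gravitational part of Rastall theory is GR \cite{LH,Visser,Golovnev}. For ideal media, the single condition (\ref{cond}) decides whether the same is true of the matter. If it holds, as it does for every single fluid, the complete theory is GR with the action (\ref{action}), and the parameter $l$ only relabels the equation of state. If it fails, the medium is not an ordinary GR one, but it has no entropy either. For a generic anisotropic solid with a longitudinal branch, the linearised Cauchy problem is then ill-posed at all small $l\neq0$.

These results have their limits. They are local in the space of states and concern media with no dissipation. For mixtures, I have put the non-conservation into the component which carries the heat, and the entropy criterion assumes that the entropy flows with this component and that no component is dust-like. I have not excluded actions with additional dynamical fields, although no action could change the statements about entropy and sound, which follow from the equations themselves. Within this setting, a Rastall theory which obeys the second law of thermodynamics is General Relativity, matter included.

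\end{document}
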